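\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\medskip}
\newcommand{\HDG}{\textsc{HDG}}
\newcommand{\HN}{\textsc{HDG-Nash}}
\newcommand{\HI}{\textsc{HDG-Individual}}
\newcommand{\ra}{\rho_{\geq1}}
\newcommand{\rb}{\rho_{\geq2}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{Hedonic Diversity Games: The Exact Cost of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a hedonic diversity game, agents have colors and judge a coalition by the fractions of the colors in it. We determine how the colors govern the complexity of finding Nash and individually stable outcomes. With $n$ agents and a fixed number $\gamma\geq3$ of colors, both problems can be solved in time $2^{\Oh(n^{\gamma/(\gamma+1)})}$, and this is optimal under the Exponential Time Hypothesis. We then allow any number of colors and consider the graph that records which colors are evaluated together. If this graph has treewidth $w$, the optimal running time is $2^{\Theta(n^{(w+2)/(w+3)})}$. Moreover, unless $\mathsf{FPT}=\mathsf{W[1]}$, bounded treewidth is exactly the condition under which outcomes with a bounded number of coalitions can be found in polynomial time. In particular, games in which agents care only about their own color can be solved in time $2^{\Oh(n^{2/3})}$, however many colors there are. For these games we also show that the guarantee of an individually stable outcome, known for two colors, already fails for three.
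\end{abstract}

\section{Introduction}

Hedonic games model the formation of groups by agents who care only about the members of their own group~\cite{DG,BJ}. Often it is the mix of a group that matters, and not the identities of its members. The \emph{hedonic diversity games} of Bredereck, Elkind and Igarashi~\cite{BEI} capture this: each agent has a color, and preferences depend only on the fraction of each color in a coalition. The central computational question is whether some partition of the agents is stable. We consider two standard notions:
\begin{itemize}
\item \emph{Nash stability}: no agent gains by moving to another coalition;
\item \emph{individual stability}: no agent gains by a move that harms no member of the coalition she joins.
\end{itemize}

Boehmer and Elkind~\cite{BE} showed that deciding existence is \textsf{NP}-complete with two colors for Nash stability and with five colors for individual stability. With two colors, an individually stable outcome always exists. Ganian, Hamm, Knop, Schierreich and Such\'y~\cite{GHKSS} then classified the parameterized complexity of both problems. Except for two trivial cases, all of their tractable fragments bound the number of colors. There was one sign that this is not the whole story. If agents care only about their own color, then Nash stability is in \textsf{XP} parameterized by the number of coalitions alone~\cite{GHKSS}. Ganian et al.\ asked for the boundary of tractability in this \emph{own-color} model, and whether their algorithms are optimal under the Exponential Time Hypothesis (ETH).

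Two basic questions thus remain. How much does each additional color cost? And when can the number of colors be left unbounded?

\paragraph{Our Contribution}
We answer both questions, for both notions of stability. Table~\ref{tab} lists the running times.

\begin{itemize}
\item For every fixed number $\gamma$ of colors, the problems can be solved in the subexponential time $2^{\Oh(n^{\gamma/(\gamma+1)})}$. Under ETH the exponent is optimal for all $\gamma\geq3$, and also for $\gamma=2$ in the case of Nash stability. So every additional color makes the problems strictly harder. The lower bound also shows that individual stability is \textsf{NP}-complete for three and four colors.
\item Colors are costly only when they are evaluated together. Join two colors if they jointly matter to the agents of some color, and let $w$ be the treewidth of the resulting \emph{interaction graph}. Our main algorithm runs in time $2^{\Oh(n^{(w+2)/(w+3)})}$ for any number of colors, which is optimal for every $w$. It runs in polynomial time if the number or the size of the coalitions is bounded.
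\item Treewidth gives a dichotomy. On \emph{every} recursively enumerable class of interaction patterns of unbounded treewidth, the problems are intractable already for two coalitions.
\item Own-color games are the case $w=0$. We construct such a game with three colors and no individually stable outcome, and prove \textsf{NP}-completeness for four colors.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Class of games & Running time & Optimal for Nash & Optimal for individual\\
\hline
$\gamma$ colors & $2^{\Oh(n^{\gamma/(\gamma+1)})}$ (T\ref{thm:colors}) & $\gamma\geq2$ (T\ref{thm:eth}) & $\gamma\geq3$ (T\ref{thm:eth})\\
treewidth $w$ & $2^{\Oh(n^{(w+2)/(w+3)})}$ (T\ref{thm:tw}) & $w\geq0$ (T\ref{thm:ethtw}) & $w\geq0$ (T\ref{thm:ethtw})\\
own-color & $2^{\Oh(n^{2/3})}$ (C\ref{cor:own}) & from 2 colors (C\ref{cor:own}) & from 4 colors (C\ref{cor:own})\\
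$\gamma$ colors, $\rho$ coalitions & $n^{\Oh(\gamma\rho)}$ \cite{GHKSS} & $\gamma\geq2$ (T\ref{thm:rho}) & $\gamma\geq3$ (T\ref{thm:rho})\\
\hline
\end{tabular}
\caption{Running times and the cases in which they are optimal under ETH, up to a constant factor in the exponent. T and C refer to theorems and corollaries.}\label{tab}
\end{table}

\paragraph{Related Work}
Anonymous games, in which only the size of a coalition matters, are \textsf{NP}-hard for both notions~\cite{Bal}. They are own-color games with one color per agent~\cite{BE}. Brandt, Bullinger and Wilczynski~\cite{BBW} found an anonymous game with $15$ agents and no individually stable outcome. This gives an own-color example with $15$ colors, and we know of no earlier example with fewer. Diversity preferences have also been studied for rooms of fixed size~\cite{BE2} and for resource selection~\cite{AHL}. Treewidth has been used for hedonic games defined by a graph on the \emph{agents}~\cite{Pet,HL}. Our graph is on the colors, and it does not restrict which agents affect each other, since every member of a coalition changes its fractions.

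We build on several known ideas. Guessing the compositions of the coalitions and assigning agents by a flow appears in~\cite{DEK,BE,GHKSS}. Processing the colors one at a time comes from the own-color algorithm of~\cite{GHKSS}, and we combine it with bucket elimination~\cite{Dec}. Our counting lemma is a standard estimate for vector partitions~\cite{Wri}. Encoding sets by irreducible fractions is due to Boehmer and Elkind~\cite{BE}, and cyclic preferences serve as traps in~\cite{BE,GHKSS}. The hardness side of the dichotomy rests on Grohe's theorem~\cite{GSS,Gro}.

\section{Preliminaries}

We write $[i]=\{1,\dots,i\}$ and $[i]_0=[i]\cup\{0\}$.

\subsection{Hedonic Diversity Games}

There are $n$ agents, partitioned into non-empty color classes $D_1,\dots,D_\gamma$. The \emph{palette} of a coalition $C$ is the tuple of fractions $(|C\cap D_c|/|C|)_{c\in[\gamma]}$. Every agent has a weak order over palettes. As in~\cite{GHKSS}, these orders are accessed through an oracle that compares coalitions. For fixed $\gamma$ they can be listed in polynomial space.

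A coalition is \emph{homogeneous} if it contains only one color, so being in one is as good as being alone. A coalition is \emph{acceptable} to an agent if she weakly prefers it to being alone.

An \emph{outcome} is a partition $\Pi$ of the agents. Agent $i$ has an \emph{NS-deviation} to $C\in\Pi\cup\{\emptyset\}$ if she strictly prefers $C\cup\{i\}$ to her own coalition. It is an \emph{IS-deviation} if, in addition, every member of $C$ weakly prefers $C\cup\{i\}$ to $C$. An outcome without NS-deviations is \emph{Nash stable}, and one without IS-deviations is \emph{individually stable}. The first property implies the second. Both imply that the outcome is \emph{individually rational}, that is, all agents are in acceptable coalitions.

We study the following problem from~\cite{GHKSS}.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\HN\\[3pt]
\begin{tabular}{lp{0.76\textwidth}}
Input: & A hedonic diversity game and integers $\sigma$, $\ra$, $\rb$.\\
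Question: & Is there a Nash stable outcome with at most $\ra$ coalitions, all of size at most $\sigma$, of which at most $\rb$ have size at least two?
\end{tabular}}}
\end{center}

\HI{} asks for individual stability instead, and \HDG{} refers to both problems. An instance is \emph{unrestricted} if $\sigma=\ra=\rb=n$.

A \emph{scope system} $\Gamma$ assigns to every color $c$ a set $\Gamma(c)\subseteq[\gamma]$ with $c\in\Gamma(c)$. A game \emph{has scope system} $\Gamma$ if the preferences of all agents of color $c$ depend only on the fractions of the colors in $\Gamma(c)$. We assume that $\Gamma$ is given with the game. The \emph{interaction graph} $G_\Gamma$ has vertex set $[\gamma]$, and two colors are adjacent if they lie in a common scope. The \emph{treewidth} of $\Gamma$, or of the game, is that of $G_\Gamma$. \emph{Own-color} games are those with $\Gamma(c)=\{c\}$ for all $c$, and they have treewidth $0$.

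\subsection{Treewidth and Complexity Assumptions}

To \emph{eliminate} a vertex of a graph, we make its neighbors pairwise adjacent and delete it. A graph has treewidth at most $w$ if and only if its vertices can be eliminated in an order in which each has at most $w$ neighbors when it is eliminated. For fixed $w$ such an order can be found in polynomial time~\cite{Bod}. Constants hidden by $\Oh(\cdot)$ may depend on $\gamma$ or $w$ when these are fixed.

We use ETH in the following form~\cite{IPZ}. Consider CNF formulas with at most three literals per clause and at most three occurrences per variable, and let $N$ be the total number of variables and clauses. Then for some $\delta_0>0$, satisfiability cannot be decided in time $\Oh(2^{\delta_0N})$.

A \emph{binary CSP} on a graph $G$ has a variable with domain $[D]$ for each vertex and a binary constraint for each edge. \emph{Grohe's theorem}~\cite{GSS,Gro} states the following. Let $\mathcal G$ be a recursively enumerable class of graphs of unbounded treewidth. Unless $\mathsf{FPT}=\mathsf{W[1]}$, there is no computable $f$ such that binary CSPs on graphs $G\in\mathcal G$ can be solved in time $f(G)\cdot D^{\Oh(1)}$.

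\section{Algorithms and Tractable Fragments}

Both of our algorithms search for a table that describes a stable outcome without naming any agent.

Fix a scope system $\Gamma$. The \emph{view} that color $c$ has of a coalition consists of its size and of its numbers of members of each color in $\Gamma(c)$. The preferences of an agent of color $c$ depend only on views. We extend them to all tuples of numbers by ranking last those tuples that are not the view of any coalition containing her.

At a given view, such an agent \emph{objects to} $b\in\Gamma(c)$ if she gets worse off when both the size and the count of $b$ grow by one. She \emph{objects to} $*$ if she gets worse off when only the size grows by one. This is what she sees when an agent of a color outside $\Gamma(c)$ joins. Her \emph{objection set} is the resulting subset of $\Gamma(c)\cup\{*\}$.

A \emph{plan} is a table with one row for each intended coalition. Every row has a size $s\in[\sigma]$. The sizes sum to $n$, there are at most $\ra$ rows, and at most $\rb$ of them have $s\geq2$. For every color $c$, a row further contains
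\begin{itemize}
\item a count $x_c\in[s]_0$,
\item a bit $z_c$, where $z_c=1$ declares the row closed to color $c$, and
\item a family $W_c$ of subsets of $\Gamma(c)\cup\{*\}$.
\end{itemize}
Color $c$ \emph{blocks} color $b$ in a row if either $b\in\Gamma(c)$ and $b\in\bigcup W_c$, or $b\notin\Gamma(c)$ and $*\in\bigcup W_c$. A plan is \emph{valid} if it satisfies the following conditions.
\begin{enumerate}
\item[(P1)] In every row, $\sum_c x_c=s$.
\item[(P2)] For every color $c$, the agents of $D_c$ can be distributed among the rows, $x_c$ to each row, so that two things hold. Every agent weakly prefers her row to being alone and to joining any other row with $z_c=0$. For every row and every $O\in W_c$, some agent in that row has objection set $O$.
\item[(P3)] In every row, each color $b$ with $z_b=1$ is blocked by some color.
\end{enumerate}
For \HN{} we allow only plans in which all bits $z_c$ are $0$.

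\begin{lemma}\label{lem:plan}
An instance of \HDG{} is a yes-instance if and only if it has a valid plan. Condition \textup{(P2)} for color $c$ depends only on the multiset of the tuples $(s,(x_a)_{a\in\Gamma(c)},z_c,W_c)$ and can be tested in polynomial time for fixed $|\Gamma(c)|$.
\end{lemma}
\begin{proof}
Given a stable outcome, create one row per coalition, and let $W_c$ consist of the objection sets of its members of color $c$. For \HI, set $z_b=1$ exactly if $b$ is blocked. A row with $z_b=0$ then admits every agent of color $b$, so (P2) follows from stability. For \HN, (P2) is immediate. Conditions (P1) and (P3) are clear.

Conversely, by (P1) and (P2) a valid plan yields an individually rational outcome. In it, an agent of color $b$ can gain only by joining a row with $z_b=1$. For \HN{} there is no such row. For \HI, (P3) and (P2) provide a member of that row who would be harmed.

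To test (P2), give each row $x_c$ places and reserve a different place for each $O\in W_c$, rejecting if there are too few places. Whether an agent may take a given place is determined by the listed tuples. So (P2) asks for a perfect matching between $D_c$ and the places.
\end{proof}

Next we count tables. Fix $d\geq1$ and a constant-size set of labels. A \emph{$d$-table} is a multiset of tuples $(s,y_1,\dots,y_{d-1},\lambda)$ with $s\in[\sigma]$, $y_i\in[s]_0$ and a label $\lambda$, in which the values $s$ sum to at most $n$ and at most $\rb$ tuples have $s\geq2$. Let $K_d$ be the number of $d$-tables. They can be listed in time $K_d^{\Oh(1)}$ by adding one tuple at a time.

\begin{lemma}\label{lem:count}
$K_d\leq\min\bigl\{2^{\Oh(n^{d/(d+1)})},\ n^{\Oh(\rb+1)},\ n^{\Oh(\sigma^d)}\bigr\}$.
\end{lemma}
\begin{proof}
For some constant $a$, there are at most $as^{d-1}$ different tuples with first entry $s$. The third bound follows, since each tuple has multiplicity at most $n$. For the second bound, list the tuples with $s\geq2$ and the multiplicities of the others.

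For the first bound, let $t>0$. Weight each table by $e^{t(n-\sum s)}\geq1$ and sum over all multisets. This gives $K_d\leq e^{tn}\prod_{s\geq1}(1-e^{-ts})^{-as^{d-1}}$, and therefore
\[
\ln K_d\leq tn+a\sum_{j\geq1}\frac1j\sum_{s\geq1}s^{d-1}e^{-tjs}.
\]
For $u>0$ we have $s^{d-1}e^{-us/2}=\Oh(u^{-(d-1)})$ and $\sum_{s\geq1}e^{-us/2}\leq2/u$. Hence the inner sum is $\Oh((tj)^{-d})$, and $\ln K_d\leq tn+\Oh(t^{-d})$. Now take $t=n^{-1/(d+1)}$.
\end{proof}

\begin{theorem}\label{thm:colors}
For every fixed $\gamma$, \HN{} and \HI{} can be solved in time $2^{\Oh(n^{\gamma/(\gamma+1)})}$.
\end{theorem}
\begin{proof}
Let $\Gamma(c)=[\gamma]$ for all $c$. By (P1), a row of a valid plan is determined by $s,x_1,\dots,x_{\gamma-1}$ and a label that holds all $z_c$ and $W_c$. We list all $\gamma$-tables and test each for validity.
\end{proof}

With many colors there are too many plans to list. Our main algorithm builds a plan a few columns at a time. The exponent depends on how many numbers are stored per row, so the algorithm never stores $w+1$ counts together with the number of places already filled. A second difficulty is that any color can block any other, even if the two are far apart in $G_\Gamma$.

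\begin{theorem}\label{thm:tw}
For every fixed $w$ and any number of colors, \HN{} and \HI{} on games of treewidth at most $w$ can be solved in time
\[
\min\bigl\{2^{\Oh(n^{(w+2)/(w+3)})},\ n^{\Oh(\rb+1)},\ n^{\Oh(\sigma^{w+2})}\bigr\}.
\]
\end{theorem}
\begin{proof}
Let $K=K_{w+2}$. By Lemmas~\ref{lem:plan} and~\ref{lem:count}, it suffices to decide in time $K^{\Oh(1)}$ whether there is a valid plan.

For a set $U$ of colors, let $\Gamma(U)=\bigcup_{c\in U}\Gamma(c)$. A \emph{piece} is a pair $(U,Z)$ with $Z\subseteq\Gamma(U)$ such that no scope $\Gamma(c)$ with $c\notin U$ meets $Z$. Its \emph{boundary} is $B=\Gamma(U)\setminus Z$. The piece is \emph{small} if $|B|\leq w$, or if $|B|=w+1$ and $Z=\emptyset$.

A \emph{partial plan} for $(U,Z)$ is like a plan, but it has the entries $x_a,z_a$ only for $a\in\Gamma(U)$ and the entries $W_c$ only for $c\in U$. It must satisfy (P2) for all $c\in U$, and $\sum_{a\in Z}x_a\leq s$ in every row. The \emph{summary} of a row consists of
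\begin{itemize}
\item the size $s$, the entries $x_b,z_b$ for $b\in B$, and the number $f=\sum_{a\in Z}x_a$;
\item for each $b\in B$, a bit $o_b$ that says whether some color in $U$ blocks $b$;
\item a bit $g$ that says whether $*\in\bigcup W_c$ for some $c\in U$;
\item a bit $e$ that says whether some $b\in Z$ with $z_b=1$ is blocked by no color in $U$.
\end{itemize}
The \emph{signature} of a partial plan is the multiset of its summaries. For a small piece, a summary has at most $w+1$ numbers besides $s$ and its bits, because $f=0$ when $Z=\emptyset$. So its signatures are $(w+2)$-tables.

\begin{claim}\label{clm:combine}
Let $(U_1,Z_1),\dots,(U_k,Z_k)$ be a constant number of small pieces with disjoint sets $U_i$ and with boundaries $B_i$. Let $U=\bigcup_iU_i$. Let $Y$ be empty, or consist of one color $v\in\bigcup_iB_i$ that lies in no scope $\Gamma(c)$ with $c\notin U$. Suppose that the piece $(U,Y\cup\bigcup_iZ_i)$ is small. Then its set of signatures can be computed from those of the $k$ pieces in time $K^{\Oh(1)}$.
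\end{claim}
\begin{claimproof}
For $i\neq j$, the set $Z_i$ is disjoint from $\Gamma(U_j)$. Thus the given pieces share only boundary colors. The partial plans of the new piece are therefore exactly the tables obtained as follows. Choose a partial plan for each given piece, and glue their rows in $k$-tuples that agree on $s$ and on the shared entries $x_b,z_b$, subject to $f\leq s$ in each glued row.

The summary of a glued row is determined by the $k$ summaries:
\begin{itemize}
\item The number $f$ is $\sum_if_i$, plus $x_v$ if $Y=\{v\}$. The bit $g$ is the disjunction of the bits $g_i$.
\item Let $b\in\bigcup_jB_j$. If $b\in B_i$, then the bit $o_b$ of the $i$-th summary says whether a color in $U_i$ blocks $b$. Otherwise $b\notin\Gamma(U_i)$, and $g_i$ says so. This determines the new bits $o_b$, and also whether $v$ is blocked.
\item A color in $Z_i$ is blocked by a color in $U_j$, for $j\neq i$, exactly if $g_j=1$. So $e=1$ in precisely two cases. Either some $i$ has $e_i=1$ and $g_j=0$ for all $j\neq i$, or $Y=\{v\}$, $z_v=1$ and $v$ is not blocked.
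\end{itemize}

Now consider the directed graph whose vertices are the tuples $(T_1,\dots,T_k,T)$ of $(w+2)$-tables. An arc adds $k$ summaries that can be glued to $T_1,\dots,T_k$, one to each, and adds the glued summary to $T$. A table $T$ is a signature of the new piece if and only if some vertex $(T_1,\dots,T_k,T)$ is reachable from the tuple of empty tables and every $T_i$ is a signature of the $i$-th piece. The graph has at most $K^{k+1}$ vertices, so reachability can be decided in time $K^{\Oh(1)}$.
\end{claimproof}

We start with the pieces $(\{c\},\emptyset)$ for all colors $c$. They are small, since scopes are cliques of $G_\Gamma$. Their signatures are found by listing $(w+2)$-tables and applying Lemma~\ref{lem:plan}.

We then eliminate the vertices of $G_\Gamma$ in an order of width $w$, and maintain four invariants. All pieces are small, their sets $U$ partition $[\gamma]$, their sets $Z$ partition the eliminated colors, and every boundary is a clique of the current graph.

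Let $v$ be the next vertex. While two pieces have the same boundary and it contains $v$, we combine them by Claim~\ref{clm:combine} with $Y=\emptyset$. The result is small, because a boundary of size $w+1$ forces both sets $Z$ to be empty. Afterwards at most $2^w$ pieces have $v$ in their boundary, since these boundaries are distinct subsets of the closed neighborhood of $v$. Every color $c$ with $v\in\Gamma(c)$ belongs to the set $U$ of one of these pieces. We may therefore combine all of them with $Y=\{v\}$. The new boundary consists of neighbors of $v$, so it has size at most $w$ and is a clique once $v$ is eliminated. The invariants are preserved.

At the end all boundaries are empty, and we combine the remaining pieces two at a time. In total we use $\Oh(\gamma)=\Oh(n)$ combinations and obtain the signatures of $([\gamma],[\gamma])$. Here $f=s$ expresses (P1) and $e=0$ expresses (P3). So a valid plan exists if and only if some signature has $f=s$ and $e=0$ in every row.
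\end{proof}

\section{Algorithmic Lower Bounds}

We first show that bounded treewidth cannot be replaced by any weaker condition on the scope system.

\begin{theorem}\label{thm:dich}
Let $\mathcal H$ be a recursively enumerable class of scope systems, and assume $\mathsf{FPT}\neq\mathsf{W[1]}$. For both \HN{} and \HI, restricted to games with a scope system in $\mathcal H$, the following are equivalent:
\begin{enumerate}
\item $\mathcal H$ has bounded treewidth;
\item the problem is in \textsf{XP} parameterized by $\rb$;
\item the problem can be solved in polynomial time for $\ra=\rb=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by Theorem~\ref{thm:tw}, and the second implies the third. Now suppose that $\mathcal H$ has unbounded treewidth. Delete the last color $\gamma$ from each graph $G_\Gamma$ with $\Gamma\in\mathcal H$ and $\gamma\geq3$. The resulting class of graphs is recursively enumerable and has unbounded treewidth. Given a binary CSP with domain $[D]$ on a graph $G$ of this class, we find a corresponding $\Gamma$ by enumeration, in time that depends only on $G$.

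Let $M=2\gamma D$, and create $M$ agents of each color. A color $a<\gamma$ is \emph{rare} in a coalition if its fraction $\varphi$ satisfies $0<\varphi\leq D/M$. Its \emph{value} there is $\lceil M\varphi\rceil\in[D]$. One agent of each color $c$ is a \emph{checker}. She \emph{approves} a coalition if all colors in $\Gamma(c)\setminus\{\gamma\}$ are rare in it and their values satisfy all constraints among them. She is indifferent among approved and homogeneous coalitions, and finds all others unacceptable. All other agents are indifferent among all coalitions. This game has scope system $\Gamma$, and its oracle runs in polynomial time. We set $\ra=\rb=2$ and $\sigma=n$.

Given a satisfying assignment, form a coalition of size $M$ that contains all checkers. For each $a<\gamma$ it has as many agents of color $a$ as the value of $a$, and it is filled up with color $\gamma$. The remaining agents form a second coalition. Everyone is in a best coalition, so the outcome is Nash stable.

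Conversely, take an individually rational outcome with at most two coalitions. Suppose that one of them is homogeneous, of color $c$, and pick $a\notin\{c,\gamma\}$. All of $D_a$ lies in the other coalition. That coalition is not homogeneous, and $a$ has fraction at least $1/\gamma>D/M$ in it, so it is unacceptable to the checker of color $a$. Hence no coalition is homogeneous, and every checker approves her coalition.

Every color $a<\gamma$ is thus rare in some coalition. It is not rare in both, as it has fraction $1/\gamma$ overall. So it has a unique value. Each edge of $G$ lies in some scope, and the checker of that scope certifies its constraint. The values therefore solve the CSP. By Grohe's theorem, the third statement fails.
\end{proof}

\subsection{A Common Construction}\label{sec:base}

All of our ETH-based bounds start from \textsc{Partitioned Exact Cover}. The input is a universe $X$ and families $\cS_1,\dots,\cS_k$, each with at most $m$ subsets of $X$. All sets in $\cS_i$ have the same size $d_i\leq d$, and $\sum_id_i=|X|$. The task is to choose one set from each family so that the chosen sets partition $X$. Sets from different families are regarded as distinct.

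A formula as in the statement of ETH reduces to an instance with
\begin{equation}\label{eq:sparse}
k=N,\qquad m=7,\qquad d=3.
\end{equation}
Indeed, create two elements $t_{x,C}$ and $f_{x,C}$ for each occurrence of a variable $x$ in a clause $C$. The family of $x$ has two sets: all its elements $f_{x,C}$, meaning that $x$ is true, and all its elements $t_{x,C}$, meaning that $x$ is false. The family of $C$ has one set for each assignment to its variables that satisfies $C$. This set contains $t_{x,C}$ if $x$ is true and $f_{x,C}$ otherwise.

For any $k\leq N$, we may also split these $N$ families into $k$ groups of nearly equal size, and replace each group by the family of all disjoint unions of one set per member. This gives an equivalent instance with $k$ families and
\begin{equation}\label{eq:dense}
m=7^{\lceil N/k\rceil},\qquad d=3\lceil N/k\rceil.
\end{equation}

We give each set its own palette, using coalitions that are as small as possible. Fix $\gamma\geq2$ and let $\varepsilon=1/(40\gamma)$. For $v\in\mathbb N^\gamma$, write $|v|=\sum_cv_c$. Call $v$ \emph{good} for an integer $T$ if $T<v_1\leq2T$, $1\leq v_c\leq\varepsilon T$ for all $c\geq2$, and $\gcd(v_1,|v|)=1$.

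\begin{lemma}\label{lem:vectors}
There is $\alpha=\alpha(\gamma)>0$ such that, for all large $T$, at least $\alpha T^\gamma$ vectors are good.
\end{lemma}
\begin{proof}
Fix $v_3,\dots,v_\gamma$. There are $T\lfloor\varepsilon T\rfloor$ pairs $(v_1,v_2)$. A pair fails only if some $j$ with $2\leq j\leq T$ divides both $v_1$ and $v_2+\dots+v_\gamma$. The number of such pairs is at most $\sum_{j=2}^T(T/j+1)(\varepsilon T/j+1)\leq\frac23\varepsilon T^2+\Oh(T\log T)$.
\end{proof}

Let $L=41$ and
\[
T=\bigl\lceil\beta\,\bigl(d+(km)^{1/\gamma}+m^{1/(\gamma-1)}\bigr)\bigr\rceil
\]
for a large constant $\beta=\beta(\gamma)$. Then $T\geq L(d+1)$ and $\alpha T^\gamma/m-T\geq k$. There are only $T$ possible first coordinates. Hence we can pick $k$ disjoint batches of $m$ good vectors, where all vectors in the $i$-th batch have the same first coordinate $r_i$. Assign to the sets $S\in\cS_i$ distinct vectors $v^S$ from the $i$-th batch.

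Color $1$ is called \emph{red}. We create a \emph{block} of $L$ red agents for every element of $X$, and a block of $r_i-Ld_i\geq L$ red agents for every family $\cS_i$. For $S\in\cS_i$, let $R_S$ be the union of the block of $\cS_i$ and the blocks of the elements of $S$. Then $|R_S|=r_i=v^S_1$, and there are $\sum_ir_i\leq2kT$ red agents. Each of the colors $2,\dots,\gamma$ gets $3kT$ agents. So $n=\Oh(kT)$, which for~\eqref{eq:sparse} gives
\begin{equation}\label{eq:size}
n=\Oh(N^{(\gamma+1)/\gamma}).
\end{equation}

A coalition \emph{matches} $S$ if its fractions of the colors $1,\dots,\gamma-1$ are those of $v^S/|v^S|$. Its red fraction $v^S_1/|v^S|$ is then irreducible and lies strictly between $39/40$ and $1$. In particular, a coalition matches at most one set. In all reductions, red agents obey the following rule:
\begin{quote}
A coalition that matches $S$ is a best coalition for the agents in $R_S$, and is unacceptable to all other red agents.
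\end{quote}
In a given outcome, an agent is \emph{free} if her coalition matches no set.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item If the cover instance has a solution, then there are $k$ disjoint coalitions that contain all red agents, each consisting of some $R_S$ and of $v^S_c$ agents of every color $c\geq2$.
\item If it has no solution, then every individually rational outcome has at least $L$ free red agents, and has free agents of each of the colors $2,\dots,\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is clear. For the second, consider a coalition that matches $S$. By irreducibility, its number of red agents is a positive multiple of $v^S_1=|R_S|$. By individual rationality they all lie in $R_S$. So its red members are exactly $R_S$, and it has fewer than $T$ other members.

It follows that at most one set per family is matched, which leaves free agents of all colors $2,\dots,\gamma$. It also follows that the free red agents form a union of blocks. If there were none, the matched sets would be a solution.
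\end{proof}

It remains to choose the other preferences so that free red agents destroy stability.

\subsection{The Cost of Each Color}

\begin{theorem}\label{thm:eth}
Assume ETH. Unrestricted \HN{} with $\gamma\geq2$ colors and unrestricted \HI{} with $\gamma\geq3$ colors cannot be solved in time $2^{o(n^{\gamma/(\gamma+1)})}$, for any fixed $\gamma$. Independently of ETH, all these problems are \textsf{NP}-complete.
\end{theorem}
\begin{proof}
We complete the construction of Section~\ref{sec:base} so that a stable outcome exists exactly if the cover instance has a solution. By~\eqref{eq:size}, this proves both claims, as membership in \textsf{NP} is clear.

\emph{Two colors, Nash stability.} An agent of color $2$ finds a coalition acceptable exactly if it is homogeneous or her color has fraction at most $\varepsilon$ in it. She is indifferent among these coalitions. Among the coalitions that match no set, a red agent prefers those with red fraction at most $1/2$ to being alone, and finds the other non-homogeneous ones unacceptable.

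Given a solution, take the $k$ coalitions of Lemma~\ref{lem:base} and put all other agents together. Everyone is in a best coalition. If there is no solution, consider an individually rational outcome. A coalition containing both colors has red fraction at least $1-\varepsilon$, so it matches a set. Thus all free agents are in homogeneous coalitions. A free red agent gains by joining the free agents of any coalition of color $2$.

\emph{At least three colors, both notions.} The \emph{support} of a coalition is the set of its colors. Coalitions that match a set have full support $[\gamma]$. Apart from the rule for red agents, preferences depend only on supports, as follows. Supports that are not listed are unacceptable.
\begin{align*}
\text{color }1:&\quad \{1,2\}\succ\{3,1\}\succ\{1\},\\
\text{color }2:&\quad [\gamma]\sim\{2,3\}\succ\{1,2\}\succ\{2\},\\
\text{color }3:&\quad \{3,1\}\succ[\gamma]\sim\{2,3\}\succ\{3\},\\
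\text{color }c\geq4:&\quad [\gamma]\sim\{c\}.
\end{align*}

Given a solution, take the $k$ coalitions of Lemma~\ref{lem:base}, one coalition of all remaining agents of colors $2$ and $3$, and one homogeneous coalition for each color $c\geq4$. Only agents of color $3$ are not in a best coalition. To improve, they would have to join a coalition with support $\{1\}$ or $\{3,1\}$, and there is none. So the outcome is Nash stable.

Suppose that there is no solution but there is an individually stable outcome. Each of the colors $1,2,3$ has free agents, and their coalitions have supports of size at most two within $\{1,2,3\}$. Read these colors modulo $3$.

Assume that some coalition has support $\{c-1,c\}$. Its members of color $c$ would have an IS-deviation to any coalition with support $\{c+1\}$ or $\{c,c+1\}$. Hence all free agents of color $c+1$ are in coalitions with support $\{c+1,c+2\}$, and such a coalition exists. Applying the same argument to it shows that all free agents of color $c$ are in coalitions with support $\{c,c+1\}$. This contradicts the assumption. So all free agents of colors $1,2,3$ are in homogeneous coalitions. But then a free red agent has an IS-deviation to a coalition of color $2$.
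\end{proof}

The same reduction shows that the algorithm of Ganian et al.~\cite{GHKSS} for few colors and few coalitions is optimal. Its running time is $2^{\gamma^2}(n+1)^{2\gamma\rb+\Oh(1)}$.

\begin{theorem}\label{thm:rho}
Assume ETH. There is an absolute constant $\delta>0$ such that, for every $\gamma\geq3$ and all sufficiently large $\rho$, neither \HN{} nor \HI{} with $\gamma$ colors and $\ra=\rb=\rho$ can be solved in time $\Oh(n^{\delta\gamma\rho})$. For \HN{} this also holds for $\gamma=2$.
\end{theorem}
\begin{proof}
Let $k=\rho-\gamma\geq\gamma$, and apply the reduction of Theorem~\ref{thm:eth} to the instance~\eqref{eq:dense}. The stable outcomes constructed there have at most $k+\gamma=\rho$ coalitions, so the reduction remains correct.

For fixed $\gamma$ and $k$ we have $n=\Oh(N+m^{1/(\gamma-1)})$. Since $\gamma\rho\leq4(\gamma-1)k$, it follows that $n^{\delta\gamma\rho}\leq7^{4\delta N}N^{\Oh(1)}$. Building the game and answering an oracle query take time $2^{\Oh(N/k)}N^{\Oh(1)}$, with an absolute constant in the first exponent. For small $\delta$ and large $k$, the total time is $\Oh(2^{\delta_0N})$, contradicting ETH.
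\end{proof}

\section{Own-Color Games and the Cost of Treewidth}

The trap in Theorem~\ref{thm:eth} requires agents to tell the other colors apart. Without this ability, an outcome is much harder to destabilize. Coalitions with equal palettes can be merged, which preserves all fractions but changes the effect of a newcomer. This is the idea behind the existence theorem for two colors~\cite{BE}. We now show that three colors are enough to rule out every outcome.

The \emph{trap game} has at least $L=41$ red agents, a color class $P=\{p_1,p_2,p_3\}$, and a color class $\{q\}$. The four agents $p_1,p_2,p_3,q$ are \emph{special}. Indices of $P$ are read modulo $3$. Let $\kappa_j=\frac{2}{2j+3}$ for $j\in[3]$, let $\kappa_4=\kappa_1$, and let
\[
A=\Bigl\{\tfrac12,\tfrac23,\tfrac34,\dots,\tfrac89\Bigr\}\cup\Bigl\{\tfrac25,\tfrac35,\tfrac47,\tfrac57,\tfrac79,\tfrac8{11}\Bigr\}.
\]
Agents rank the fraction of their own color as follows. Sets are indifference classes, and fractions that are not listed are unacceptable.
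\begin{align*}
\text{red}:&\quad A\succ1,\\
q:&\quad \bigl\{\tfrac12,\tfrac13,\dots,\tfrac1{11}\bigr\}\succ1,\\
p_j:&\quad \kappa_{j+1}\succ\bigl\{\tfrac23,\tfrac1{10},\tfrac2{11}\bigr\}\succ\bigl\{\kappa_j,\tfrac12,\tfrac13,\dots,\tfrac1{2j+2}\bigr\}\succ1.
\end{align*}

The idea is that red agents pad each coalition to a size that identifies its special members. Agent $p_{j-1}$ wants to join the padded coalition of $p_j$, who in turn prefers to be with $q$.

\begin{theorem}\label{thm:trap}
The trap game has no individually stable outcome. Hence three is the smallest number of colors for which an own-color game can lack such an outcome.
\end{theorem}
\begin{proof}
Two colors always admit one~\cite{BE}. Suppose that the trap game has an individually stable outcome. We use throughout that $\frac13,\frac59,\frac9{10},\frac9{11}\notin A$, and we begin with three observations.

\begin{enumerate}
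\item[(i)] \emph{Some red agent is in a homogeneous coalition.} Each special agent has fraction at least $1/11$. So the coalitions containing special agents have at most $44$ members in total, of which at most $40$ are red. This red agent has an IS-deviation to any coalition in which she would get a fraction in $A$ without harming a special member.
\item[(ii)] \emph{Agent $p_{j-1}$ has her best fraction $\kappa_j$ only if she is together with $p_j$.} This fraction has numerator $2$ in lowest terms, and $p_j$ is the only other member of $P$ who accepts it.
\item[(iii)] \emph{If some members of $P$ are not with $q$, then one of these strictly prefers $\frac23$, $\frac1{10}$ and $\frac2{11}$ to her current fraction.} Without $q$, these three fractions would give the red agents $\frac13$, $\frac9{10}$ and $\frac9{11}$, so they do not occur. If some $p_{j-1}$ has her best fraction $\kappa_j$, then $p_j$ is with her by (ii) and has the stated property. We call an agent with this property \emph{restless}.
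\end{enumerate}

Let $C$ be the coalition of $q$. We distinguish cases by $|C\cap P|$.

\emph{Case $0$.} The coalition $C$ consists of $q$ and $i$ red agents, where $i\leq8$ by individual rationality. If $i<8$, a red agent joins by (i). If $i=8$, a restless agent joins. She and $q$ get $\frac1{10}$, and the red members get $\frac45\in A$.

\emph{Case $1$.} The coalition $C$ consists of $q$, some $p_j$, and $i$ red agents. Since $p_j$ accepts $\frac1{i+2}$, we have $i\leq2j$ or $i=8$. Also $i\neq1$, because $\frac13\notin A$.
\begin{itemize}
\item If $i\in\{0,8\}$, a restless agent joins. The fraction of $P$ changes from $\frac12$ to $\frac23$, or from $\frac1{10}$ to $\frac2{11}$. Agent $q$ gets $\frac13$ or $\frac1{11}$, and the red members, if any, get $\frac8{11}\in A$.
\item If $2\leq i<2j$, a red agent joins by (i). The red fraction becomes one of $\frac35,\frac23,\frac57,\frac34$, and both $p_j$ and $q$ are indifferent.
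\item If $i=2j$, then $p_{j-1}$ joins and gets $\kappa_j$, which is a strict gain by (ii). Both $p_j$ and $q$ are indifferent, and the red fraction becomes one of $\frac25,\frac47,\frac23$.
\end{itemize}

\emph{Case $2$.} The remaining agent $p_j$ is in a coalition with $i$ red agents and nobody else. Individual rationality gives $i\leq2j+1$, since $\frac9{10}\notin A$ excludes $i=9$. If $i<2j+1$, a red agent joins by (i). If $i=2j+1$, then $p_{j-1}$ joins and gets $\kappa_j$, which is a strict gain by (ii). Agent $p_j$ is indifferent, and the red fraction becomes one of $\frac35,\frac57,\frac79$.

\emph{Case $3$.} Let $s=|C|$. Then $4\leq s\leq11$, and all of $P$ accepts $3/s$. The fractions below $1$ that all of $P$ accepts are $\frac12,\frac13,\frac14,\frac23,\frac1{10},\frac2{11}$. Hence $s\in\{6,9\}$, and the red fraction is $\frac13$ or $\frac59$. Neither is acceptable.

Every case contradicts individual stability.
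\end{proof}

The agents of the trap game look only at their own color, so the trap adds nothing to the treewidth. This lets us match Theorem~\ref{thm:tw} for every $w$.

\begin{theorem}\label{thm:ethtw}
For every $w\geq0$, unrestricted \HN{} and \HI{} are \textsf{NP}-complete on games with $w+4$ colors and treewidth $w$. Assuming ETH, they cannot be solved on these games in time $2^{o(n^{(w+2)/(w+3)})}$.
\end{theorem}
\begin{proof}
Apply the construction of Section~\ref{sec:base} with $\gamma=w+2$ to the instance~\eqref{eq:sparse}. Add the four special agents, with two new colors and with their preferences from the trap game.

Call the agents of colors $2,\dots,\gamma$ \emph{fillers}. A filler finds a coalition acceptable exactly if it is homogeneous or her color has fraction at most $\varepsilon$ in it. She is indifferent among these coalitions. Red agents rank the coalitions that match no set as in the trap game, and below their best coalitions. The scope of red is $[\gamma-1]$, and all other scopes are singletons. So the treewidth is $\gamma-2=w$.

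Given a solution, take the $k$ coalitions of Lemma~\ref{lem:base}, one homogeneous coalition for the remaining fillers of each color, and the coalitions $\{p_1,p_2,q\}$ and $\{p_3\}$. All agents outside $P$ are in best coalitions. An agent of $P$ who joins a coalition without special agents gets a fraction below $\frac1{11}$. Agents $p_1$ and $p_2$ have $\frac23$ and would get $1$ by joining $p_3$. Agent $p_3$ would get the unacceptable fraction $\frac34$ by joining them. So the outcome is Nash stable.

Suppose that there is no solution but there is an individually stable outcome. By Lemma~\ref{lem:base}, at least $L$ red agents are free. A coalition that is acceptable to a special member has size at most $33$. It therefore matches no set and, as $\varepsilon<1/33$, contains no filler. Now consider a coalition with a free red agent and no special agent. Its red fraction exceeds $39/40$ and so lies outside $A$, which means that it is homogeneous.

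Thus the free red agents and the special agents form coalitions only among themselves, and these are an outcome of a trap game. By Theorem~\ref{thm:trap} it has an IS-deviation. The coalition created by this deviation is homogeneous or has size at most $33$, so it matches no set. Hence the deviation is also an IS-deviation in our game, a contradiction. The theorem follows from~\eqref{eq:size}.
\end{proof}

The case $w=0$ of Theorems~\ref{thm:tw} and~\ref{thm:ethtw}, together with the two-color case of Theorem~\ref{thm:eth}, gives the following.

\begin{corollary}\label{cor:own}
For own-color games with any number of colors, \HN{} and \HI{} can be solved in time $2^{\Oh(n^{2/3})}$. Both are in \textsf{XP} parameterized by $\rb$, and also by $\sigma$. Assuming ETH, time $2^{o(n^{2/3})}$ is impossible already with two colors for \HN{} and with four colors for \HI.
\end{corollary}

By contrast, general \HDG{} is \textsf{NP}-hard for $\sigma=4$~\cite{GHKSS}.

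\section{Conclusions and Future Work}

Under ETH, we have determined the complexity of Nash and individual stability for every fixed number of colors and every fixed treewidth, up to a constant factor in the exponent. A color is costly only insofar as agents evaluate it together with other colors. For outcomes with few coalitions, bounded treewidth of the interaction graph is the exact condition for polynomial time.

Some questions remain open. Own-color games with three colors can lack an individually stable outcome, but our hardness proof needs four colors, and we do not know the complexity of the unrestricted problem for three. Our constructions use ties and are not single-peaked, so strict or single-peaked preferences may allow faster algorithms. We also do not know whether own-color games are fixed-parameter tractable parameterized by $\sigma$. Finally, plans work because a single agent can check her options from the compositions of the coalitions alone. Core stability has no such property, and its exact complexity would need different methods.

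\end{document}
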